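\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Achronal curve shortening flow]{Achronal curves under the curve shortening flow in Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Hu and Ma, a closed spacelike curve with a one-to-one convex projection has two possible fates under the curve shortening flow: it shrinks to a round point, or some of its tangent lines approach the light cone. Which curves have which fate? In Minkowski 3-space we show that the chords decide. The flow ends in a round point if and only if, at some time, the curve has no timelike chord. In particular, every spacelike graph of a $1$-Lipschitz function over a convex plane curve shrinks to a round point. This was previously known under the stronger assumption that all osculating planes are spacelike. Explicit examples show that the Lipschitz constant $1$ is sharp.
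\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Notations}

Under the curve shortening flow (CSF) $\Gamma_t=\Gamma_{ss}$, an embedded closed plane curve shrinks to a round point, by the theorems of Gage--Hamilton \cite{GH86} and Grayson \cite{Gra87}. Sun \cite{Sun24,Sun25} obtained the same conclusion for curves in Euclidean spaces that have a one-to-one convex projection onto a plane.

In a pseudo-Euclidean space the flow can also stop because the curve ceases to be spacelike. Hu and Ma proved that for curves with a convex projection there is no further obstacle. Their theorem holds in every $\R^{n+2,k}$. We quote it for $\R^{2,1}$, writing $|\cdot|_E$ for the Euclidean norm.

\begin{theoremA}[{\cite[Theorem 1.2]{HM26}}]
Let $\Gamma:S^1\times[0,T)\to\R^{2,1}$ be a maximal smooth spacelike CSF whose initial curve has a one-to-one convex projection onto the $xy$-plane. Then $T<\infty$, and exactly one of the following holds.

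\textup{(a)} $\limsup_{t\uparrow T}\max_{S^1}|\Gamma_s|_E=\infty$.

\textup{(b)} $\Gamma(t)$ shrinks to a point $a$, and after reparametrization $[2(T-t)]^{-1/2}(\Gamma(t)-a)$ converges to a centered unit circle in a spacelike plane, with error $O(T-t)$ in every $C^m$ norm.
\end{theoremA}

Case (a) is called \emph{null degeneration}. Theorem A does not say which case a given curve belongs to. Case (b) is known for strong spacelike curves of index $1$, by Andrews--Zhou \cite{AZ26} and by \cite[Theorem 9.2]{HM26}. Case (a) is known when the area bivector of the curve is not spacelike \cite[Theorem 9.5]{HM26}. More recently, Vogiatzi and Zhou \cite{VZ26} excluded null degeneration for entire graphs in $\R^{2,k}$ whose slopes have a convex hull compactly contained in the spacelike region. Their condition has no direct counterpart for a closed curve, whose tangent vectors average to zero.

This paper gives a necessary and sufficient condition in $\R^{2,1}$. It involves neither curvature nor smallness, but only the causal relation between pairs of points of the curve.\\

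\noindent\textbf{Basic notations.}
Points of $\R^{2,1}$ are written $(X,z)$ with $X=(x,y)$, and the inner product is $\ip{(X,z)}{(X',z')}=X\cdot X'-zz'$. The Lorentzian arclength is $s$, so that $|X_s|^2=1+z_s^2$. The projected curve $X$ is oriented counterclockwise and bounds the closed convex domain $D(t)$. We put
\[
\tau=T-t,\qquad \Box=\partial_t-\partial_s^2,\qquad q=\ip{\Gamma_{ss}}{\Gamma_{ss}},\qquad \mathcal K=\det(X_s,X_{ss}).
\]
By \cite[Theorem 6.1]{HM26}, the projection stays one-to-one and convex, and $\mathcal K>0$ for $t>0$. The domains $D(t)$ therefore decrease to a compact convex set $D_T$.\\

\noindent\textbf{Null curvatures and the achronal condition.}
Let $\vartheta$ be the angle of $X_s$, and define
\[
\phi_\pm=\vartheta\mp\arctan z_s,\qquad \xi_\pm=(-\sin\phi_\pm,\cos\phi_\pm),\qquad N_\pm=(\xi_\pm,\pm1).
\]
The vectors $N_\pm$ span the two null lines normal to $\Gamma$. They point inward, since $\det(X_s,\xi_\pm)=1$. The \emph{null curvatures} are
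\[
k_\pm=\partial_s\phi_\pm=\ip{N_\pm}{\Gamma_{ss}},
\]
and $q=(1+z_s^2)k_+k_-$ (see Appendix~\ref{app}). A curve is \emph{strong spacelike} if its osculating planes are spacelike, that is, if $q>0$. Its index is the rotation index of $X$.

For two points $P,Q$ of the curve let
\[
f(P,Q)=\ip{Q-P}{Q-P}.
\]
The curve is \emph{achronal} if $f\ge0$, and \emph{acausal} if $f>0$ for distinct points. Thus it is achronal exactly when $z$ is a $1$-Lipschitz function of $X$ for the Euclidean distance of the plane.\\

\noindent\textbf{Main results.}
In Section~\ref{sec:null} we prove a convexity estimate, which needs no assumption on the chords.

\begin{theorem}\label{thm:convexity}
For a flow as in Theorem A, the functions $\min_{S^1}k_+$ and $\min_{S^1}k_-$ are nondecreasing in time.
\end{theorem}

In Sections~\ref{sec:avoid}--\ref{sec:end} we combine it with estimates for chords to decide the dichotomy.

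\begin{theorem}\label{thm:main}
For a flow as in Theorem A, exactly one of the following holds.

\textup{(1)} $\Gamma(t)$ has a timelike chord for \textbf{every} $t\in[0,T)$, and the flow is null-degenerate.

\textup{(2)} $\Gamma(t)$ is acausal and strong spacelike for all $t$ near $T$, and it shrinks to a round point as in Theorem A\textup{(b)}.

In particular, if $\Gamma(0)$ is achronal, then $|\Gamma_s|_E$ is bounded on $[0,T)$ and \textup{(2)} holds.
\end{theorem}

Strong spacelike curves of index $1$ are acausal (see the proof of \cite[Theorem 9.2]{HM26}). The achronal class is much larger: it contains the boundary of every spacelike graph over a convex domain. In Section~\ref{sec:ex} we show that no larger Lipschitz constant is allowed.

\begin{theorem}\label{thm:sharp}
For every $\epsilon>0$ there is a smooth spacelike curve over the unit circle whose height is a $(1+\epsilon)$-Lipschitz function of $X$ and whose flow is null-degenerate.
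\end{theorem}

Our proofs use both the signature $(2,1)$ and the convex projection. We do not know whether the last assertion of Theorem~\ref{thm:main} holds in $\R^{2,k}$ for $k\ge2$, or for acausal curves with nonconvex projection.\\

\noindent\textbf{Methodology.}
The analysis in \cite{HM26} starts from a bound for $|\Gamma_s|_E$, and this bound is what we have to prove. The curvature vector may be timelike, so arcs can become longer under the flow, and Huisken's comparison of chords with arclength \cite{Hui98} does not carry over.

Suppose first that the curve does not shrink to a point. Theorem~\ref{thm:convexity} then provides, near each point, a null coordinate $v$ that is monotone along the curve. We compare $f/\Delta v$ with $\int ds/v_s$ and read off a curvature bound from short chords. This last step follows the idea of Andrews and Bryan \cite{AB11}.

Suppose next that the curve shrinks to a point without becoming strong spacelike. A barrier argument produces a long arc close to a null plane through that point. A Lorentzian version of Ilmanen's localized avoidance principle (see \cite[Appendix C]{CCMS}) keeps the rest of the curve away from this arc. A degree argument, in the spirit of Gromov's filling radius \cite{Gro83}, shows that such a curve cannot disappear in the remaining time. The final convergence to a circle and its rate are taken from \cite{HM26}.\\

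\noindent\textbf{Table of notations.}
\begin{center}
\begin{tabular}{ll}
$\phi_\pm,\ N_\pm,\ k_\pm$ & Null angles, null normals and null curvatures.\\
$\chi,\ \omega,\ H$ & Position in the moving null frame (Section~\ref{sec:null}).\\
$L$ & Heat operator with drift (Section~\ref{sec:null}).\\
$\Delta,\ \Box_\rho$ & Two-point difference and heat operators (Section~\ref{sec:avoid}).\\
$f,\ m$ & Squared chord, and $f/\Delta v$ (Section~\ref{sec:avoid}).\\
$G$ & The integral $\int ds/v_s$ (Section~\ref{sec:grad}).\\
$I_K(t)$ & Nearly flat arc of length $2K\sqrt\tau$ (Section~\ref{sec:flat}).
\end{tabular}
\end{center}

\section{Proof of Theorem \ref{thm:convexity}}\label{sec:null}

The reflection $z\mapsto-z$ exchanges $k_+$ and $k_-$. We therefore work with the sign $+$ and omit it. Put
\[
\eta=(\cos\phi,\sin\phi),\qquad \chi=\eta\cdot X,\qquad \omega=\xi\cdot X,\qquad H=\ip N\Gamma=\omega-z,
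\]
and let $L=\Box+2kz_s\partial_s$. The following identities are computed in Appendix~\ref{app}:
\begin{gather}
\chi_s=1+k\omega,\qquad H_s=-k\chi,\label{eq:s}\\
Lk=\mathcal Kk^2,\qquad L\phi=z_sk^2,\qquad Lz=2kz_s^2,\label{eq:Lk}\\
L\chi=k^2(\chi+z_s\omega),\qquad LH=2k+k^2(\omega-z_s\chi).\label{eq:LH}
\end{gather}
The projection is convex, so $Lk\ge0$. The maximum principle proves Theorem~\ref{thm:convexity}.\qed

From now on $C_0>0$ is a constant with
\begin{equation}\label{eq:C0}
k_\pm\ge-C_0\qquad\text{on }S^1\times[0,T).
\end{equation}

\section{Avoidance and chord estimates}\label{sec:avoid}

For functions of two points of $\Gamma(t)$, subscripts $1,2$ indicate the point, and $\Delta g=g_2-g_1$. Let $\partial_1,\partial_2$ be the two arclength derivatives, and put
\[
\Box_\rho=\partial_t-\partial_1^2-\partial_2^2-2\rho\,\partial_1\partial_2,\qquad \rho\in\{0,\pm1\}.
\]
Note that $\Box_0f=-4$. If a positive function $Z$ first vanishes at an interior point, then $\partial_1Z=\partial_2Z=0$ and $\Box_\rho Z\le0$ there, for each $\rho$.

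\begin{lemma}\label{lem:acausal}
If $\Gamma(t_0)$ is achronal, then $\Gamma(t)$ is acausal for $t_0<t<T$.
\end{lemma}

\begin{proof}
Let $g=|\Delta X|-\Delta z$. It vanishes on the diagonal and is nonnegative at $t_0$. Off the diagonal put $e=\Delta X/|\Delta X|$ and $b_i=\det(e,X_s)_i$. For $t>t_0$, strict convexity shows that $b_1$ and $b_2$ are nonzero and of opposite signs. We have
\[
\Box_{-1}g=-\frac{(b_1+b_2)^2}{|\Delta X|},\qquad b_i^2=1-(-1)^i(e\cdot X_s+z_s)_i\,\partial_ig.
\]
Since $b_1+b_2=(b_2^2-b_1^2)/(b_2-b_1)$, it follows that
\[
\Box_{-1}g=c_1\partial_1g+c_2\partial_2g,
\]
with coefficients smooth off the diagonal. Hence $g+\epsilon\exp t$ has no first zero for any $\epsilon>0$, and $g\ge0$.

We now use Bony's maximum principle \cite[\S3]{Bon69}: if $\mathcal X,\mathcal Y$ are smooth vector fields, $g\ge0$ and $\mathcal X^2g+\mathcal Yg\le0$, then the zero set of $g$ contains each integral curve of $\mathcal X$ that it meets. Take $\mathcal X=\partial_2-\partial_1$. Its integral curves run into the diagonal at a fixed time. Short chords are spacelike, so $g$ has no zero off the diagonal for $t>t_0$. Exchanging the two points gives $|\Delta z|<|\Delta X|$.
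\end{proof}

\textbf{Until the end of Section~\ref{sec:end} we assume that $\Gamma(t)$ is achronal at some time.} After a shift of time, $\Gamma(t)$ is then acausal and $\mathcal K>0$ for all $t\in[0,T)$.

A \emph{null coordinate} is a function $v=\pm(e\cdot X-z)$ with $e$ a fixed unit vector. After a rotation $e=(0,1)$, and with $u=\pm(y+z)$ the metric is $dx^2+du\,dv$. For pairs with $\Delta v>0$ define
\[
m=\frac f{\Delta v}=\Delta u+\frac{(\Delta x)^2}{\Delta v},\qquad \bar w=\frac{\Delta x}{\Delta v},\qquad \beta_i=(x_s-\bar wv_s)_i.
\]
The functions $\Delta x,\Delta u,\Delta v$ are annihilated by $\Box_\rho$, and $x_s^2+u_sv_s=1$. The chain rule therefore gives, for $\rho=\pm1$,
\begin{equation}\label{eq:m}
(-1)^iv_{s,i}\,\partial_im=1-\beta_i^2,\qquad \Box_\rho m=-\frac{2(\beta_2-\rho\beta_1)^2}{\Delta v}.
\end{equation}

\begin{lemma}\label{lem:quartic}
There is $c>0$ such that $f(P,Q)\ge c|Q-P|_E^4$ for all $P,Q\in\Gamma(t)$ and all $t\in[0,T)$.
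\end{lemma}

\begin{proof}
Fix a null coordinate $v$ and let $\alpha=\alpha_0e^{-t}$. For small $\alpha_0>0$ we have $f>\alpha(\Delta v)^4$ off the diagonal at $t=0$. On each compact time interval this inequality also holds for all sufficiently short chords. If it fails, then $Z=m-\alpha(\Delta v)^3$ has a first zero at a pair with $\Delta v>0$.

At that pair put $\gamma_i=\sqrt{3\alpha}\,\Delta v\,v_{s,i}$. By \eqref{eq:m}, the equations $\partial_iZ=0$ imply that $\zeta_i=(\gamma_i,\beta_i)$ are unit vectors of $\R^2$. Moreover
\[
\Box_\rho Z=\alpha(\Delta v)^3+\frac2{\Delta v}\left[(\gamma_2-\rho\gamma_1)^2-(\beta_2-\rho\beta_1)^2\right].
\]
The vectors $\zeta_2+\zeta_1$ and $\zeta_2-\zeta_1$ are orthogonal. So for one of them the first component is at least as large as the second in absolute value. For the corresponding $\rho$ we get $\Box_\rho Z>0$, a contradiction. Apply the result to three linearly independent null coordinates.
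\end{proof}

The next lemma is modelled on Ilmanen's localized avoidance principle.

\begin{lemma}\label{lem:ilmanen}
Suppose that $\Gamma(t)$ shrinks to the origin, and let $h=400\tau-\ip\Gamma\Gamma$. Let $I(t)$, $t_1\le t<T$, be proper closed subarcs of $\Gamma(t)$ whose endpoints move continuously and satisfy $h<0$. Then there is $c>0$ such that
\[
f(P,Q)\ge c\,\tau^{-3/2}h(P)h(Q)
\]
whenever $P\in I(t)$, $Q\in\Gamma(t)\setminus I(t)$ and $h(P),h(Q)\ge0$.
\end{lemma}

\begin{proof}
For fixed $P\in\Gamma(t')$, the function $\ip{\Gamma-P}{\Gamma-P}+2(t-t')$ solves the heat equation and is nonnegative at $t'$. Letting $t\uparrow T$ gives $\ip PP\ge-2(T-t')$. Thus $h\le402\tau$.

On a compact time interval the pairs in the statement form a compact set disjoint from the diagonal. Let $\alpha=c\tau^{-3/2}$, with $c$ so small that $Z=f-\alpha h_1h_2$ is positive on this set at $t_1$. At a first zero of $Z$ we have $h_1,h_2>0$, so the zero is interior, and
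\[
\Box_0Z=-4+\alpha h_1h_2\left(\frac{398}{h_1}+\frac{398}{h_2}-\frac3{2\tau}\right)>-4.
\]
It suffices to show $|\partial_1\partial_2Z|\ge2$, since then $\Box_\rho Z>0$ for one sign $\rho$.

Let $W=Q-P$, let $\mathbf t_1,\mathbf t_2$ be the unit tangents, and let $\mathcal RV=V-2\ip VWW/f$ be the reflection in $W^\perp$. Since $f=\alpha h_1h_2$, the equations $\partial_iZ=0$ read
\[
\mathbf t_1\perp A:=fP-h_1W,\qquad \mathbf t_2\perp B:=fQ+h_2W.
\]
They give
\[
\partial_1\partial_2Z=-2\ip{\mathbf t_1}{\mathbf t_2}-4\alpha\ip P{\mathbf t_1}\ip Q{\mathbf t_2}=-2\ip{\mathcal R\mathbf t_1}{\mathbf t_2}.
\]
From $h_1-h_2=2\ip PW+f=2\ip QW-f$ we obtain
\[
\mathcal RA=B,\qquad \ip BB=f\,(400\tau f+h_1h_2)>0.
\]
So $\mathcal R\mathbf t_1$ and $\mathbf t_2$ are unit spacelike vectors in the Lorentzian plane $B^\perp$. Their inner product has absolute value at least $1$.
\end{proof}

\begin{lemma}\label{lem:cone}
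If $\operatorname{diam}D(t)<1/(2C_0)$, then $\ip{N(P)}{Q-P}\ge-C_0f(P,Q)$ for all $P,Q\in\Gamma(t)$.
\end{lemma}

\begin{proof}
Let $\delta=1/(2C_0)$ and $O=P-\delta N(P)$. Its projection $X_O$ lies outside $D(t)$. The part of the curve visible from $X_O$ is the open arc $V=\{\det(X_s,X-X_O)>0\}$, which contains $P$.

Consider $g=|X-X_O|-z$ and $e=(X-X_O)/|X-X_O|$. At a critical point of $g$ in $V$, the vector $(e,1)$ is a null normal with $\det(X_s,e)>0$, so it equals $N$. Therefore
\[
g_{ss}=k+\frac1{|X-X_O|}>-C_0+\frac1{2\delta}=0.
\]
Thus $P$ is the only critical point in $V$, and it minimizes $g$ on $\overline V$.

For any $Q$, the segment from $X_O$ to $X_Q$ first meets $D(t)$ at the projection of some $Q'\in\overline V$. Achronality gives $g(Q)\ge g(Q')\ge g(P)=-z_O$. Hence
\[
|X_Q-X_O|\ge z_Q-z_O=\delta+z_Q-z_P>0.
\]
It follows that $0\le\ip{Q-O}{Q-O}=f(P,Q)+2\delta\ip{N(P)}{Q-P}$.
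\end{proof}

\section{A tangent estimate on monotone arcs}\label{sec:grad}

In this section $D_T$ has an interior point, and the curves are parametrized by the polar angle $\psi$ about it. Call an angle \emph{regular} if, in a neighborhood of it, the flow extends to $t=T$ as a smooth family of spacelike curves.

\begin{proposition}\label{prop:grad}
Let $\psi'<\psi''<\psi'+\pi$ be regular, and let $I(t)$ be the arc $\psi'\le\psi\le\psi''$. Let $v$ be a null coordinate with $v_s>0$ on $I(t)$ for $t_0\le t<T$, and at the two endpoints for $t=T$. Then $v_s$ is bounded on these arcs, uniformly in $t$.
\end{proposition}

\begin{proof}
\emph{1. The comparison function.}
For two points of $I(t)$ in increasing order, put
\[
G=\int_1^2\frac{ds}{v_s},\qquad w=\frac{x_s}{v_s}.
\]
Since $1/v_s=u_s+w^2v_s$, and $\bar w$ is the mean of $w$ with respect to $dv$,
\begin{equation}\label{eq:Gm}
G-m=\int_1^2(w-\bar w)^2\,dv=\frac1{12}v_s^4w_s^2\,G^3+O(G^4)
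\end{equation}
as the points approach each other. By Appendix~\ref{app},
\begin{equation}\label{eq:G}
\Box_\rho G=-2\int_1^2v_sw_s^2\,ds,\qquad \Box(v_s^2)\le2v_s^4w_s^2.
\end{equation}
We claim that for a sufficiently large constant $M$,
\begin{equation}\label{eq:claim}
m\ge p(G):=M^{-1}\arctan(MG).
\end{equation}

\emph{2. Boundary pairs.}
Consider the pairs with $t=t_0$, and the pairs that contain an endpoint of $I(t)$. Take $d>0$ small. Those with $\Delta\psi\le d$ bound arcs in a compact region where the flow is smooth and $v_s>0$. For them $G-m\le C_1G^3$, and after decreasing $d$ also $C_1G^2\le1-\pi/4$. We have $p(G)\le G-M^2G^3/6$ when $MG\le1$, and $p(G)\le\pi G/4$ when $MG\ge1$. So \eqref{eq:claim} holds for these pairs if $M^2\ge6C_1$.

Pairs with $\Delta\psi\ge d$ are a definite Euclidean distance apart. By Lemma~\ref{lem:quartic}, $m$ has a positive lower bound on them. As $p<\pi/(2M)$, they too satisfy \eqref{eq:claim} for large $M$.

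\emph{3. Interior pairs.}
The function $Z=m-p(G)$ extends continuously by zero to the diagonal. Suppose $Z+\epsilon e^t$ has a first zero, which must be interior. Let $\lambda=p'(G)\in(0,1)$. By \eqref{eq:m},
\[
\beta_1^2=\beta_2^2=1-\lambda.
\]
Choose $\rho=\pm1$ with $\beta_2=\rho\beta_1$, so that $\Box_\rho m=0$. Since $1/v_{s,i}=(w_i-\bar w)/\beta_i$,
\[
(\partial_2+\rho\partial_1)G=\frac1{v_{s,2}}-\frac\rho{v_{s,1}}=\frac{w_2-w_1}{\beta_2}.
\]
The profile satisfies $p''=-2\lambda(1-\lambda)/G$. Consequently
\[
\Box_\rho Z=2\lambda\left(\int_1^2v_sw_s^2\,ds-\frac{(w_2-w_1)^2}G\right)\ge0
\]
by the Cauchy--Schwarz inequality. Then $\Box_\rho(Z+\epsilon e^t)>0$, a contradiction. This proves \eqref{eq:claim}.

\emph{4. Short chords.}
We now have $G-m\le G-p(G)\le M^2G^3/3$. By \eqref{eq:Gm}, $v_s^4w_s^2\le4M^2$, and so $\Box(v_s^2)\le8M^2$. Since $v_s$ is bounded at $t_0$ and at the endpoints, the maximum principle finishes the proof.
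\end{proof}

\section{Proof of Theorem \ref{thm:main}, part i: Collapse to a point}\label{sec:point}

\noindent\textbf{Step 1: Regular points are dense.}

Suppose that $D_T$ is not a point, and that its projection onto the $x$-axis has nonempty interior $J$. Write the lower arc of $\Gamma(t)$ over $J$ as $(x,y(x,t),z(x,t))$. Then
\begin{equation}\label{eq:graph}
(y_t,z_t)=\frac{(y_{xx},z_{xx})}{1+y_x^2-z_x^2}.
\end{equation}
The function $y$ is convex in $x$ and increases to a limit $y_T$. Hence $y_x$ and $z_x$ are bounded on compact subsets of $J$, uniformly in time.

\begin{lemma}\label{lem:dense}
Near each point of a dense subset of $J$, the graph extends to $t=T$ as a smooth family of spacelike curves.
\end{lemma}

\begin{proof}
The vectors $(0,y_t,z_t)$ and $\Gamma_{ss}$ differ by a tangent vector. Pairing with $N_\pm$ gives $k_\pm=y_t\cos\phi_\pm\mp z_t$, so $|z_t|\le y_t+C_0$. Therefore $z$ converges locally uniformly to a locally Lipschitz function $z_T$. Let $E\subset J$ be the set of full measure on which $y_T$ and $z_T$ are differentiable.

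Put $\varphi=\arctan z_s$. Then
\[
z_x=\sin\varphi\,\sqrt{1+y_x^2},\qquad |\varphi_s|\le\vartheta_s+C_0,\qquad ds\le\sqrt{1+y_x^2}\,dx,
\]
where the middle inequality is \eqref{eq:C0}. Let $x_0\in E$. By convexity, $y_x\to y_T'(x_0)$ as $(x,t)\to(x_0,T)$. So for small $r$ and all late times, the oscillations of $\vartheta$, $\varphi$ and $z_x$ on $[x_0-r,x_0+r]$ are as small as we wish. The mean of $z_x$ on this interval converges to a difference quotient of $z_T$. It follows that
\begin{equation}\label{eq:cont}
(y_x,z_x)(x,t)\to(y_T',z_T')(x_0)\qquad\text{as }(x,t)\to(x_0,T).
\end{equation}
In particular the restriction of $(y_T',z_T')$ to $E$ is continuous.

Suppose $(z_T')^2=1+(y_T')^2$ at all points of $E$ in some interval. Then $z_T'$ has one sign on a smaller interval. The chord of the limit curve over that interval has $|\Delta z|\ge|\Delta X|>0$, contrary to Lemma~\ref{lem:quartic}. So the points $x_0\in E$ with $(z_T')^2<1+(y_T')^2$ are dense.

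Near such an $(x_0,T)$, \eqref{eq:cont} shows that the slopes are bounded and that the coefficient in \eqref{eq:graph} lies between positive constants. Under these conditions the interior estimates \cite[Theorem A.1]{HM26} bound all derivatives up to time $T$.
\end{proof}

\noindent\textbf{Step 2: $D_T$ is not a segment.}

If it is, place it on the $x$-axis. Then $y\le y_T=0$. Near a point given by Lemma~\ref{lem:dense}, $y$ solves a smooth uniformly parabolic equation up to time $T$ and attains its maximum at that time. By the strong maximum principle it vanishes at earlier times too. This contradicts $\mathcal K>0$.\\

\noindent\textbf{Step 3: $D_T$ has no interior point.}

Suppose it has one, and use the polar angle of Section~\ref{sec:grad}. Lemma~\ref{lem:dense}, applied in rotated coordinates, shows that regular angles are dense.

Fix any $\psi_0$, and choose regular angles $\psi'<\psi_0<\psi''$ close to it. The arcs $I(t)$ between them have length at most $\ell=C(\psi''-\psi')$, because the domains $D(t)$ lie between two fixed concentric discs. Let $\Theta=\vartheta(\psi'',T)-\vartheta(\psi',T)$. As $\psi',\psi''\to\psi_0$, the number $\Theta$ tends to the exterior angle of $D_T$ at $\psi_0$, which is less than $\pi$. We may thus assume $2\Theta+8C_0\ell<2\pi$.

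Since $\partial_s\phi_\pm\ge-C_0$, for all late $t$ the values of $\phi_\pm$ on $I(t)$ lie in
\[
[\phi_\pm(\psi',T)-2C_0\ell,\ \phi_\pm(\psi'',T)+2C_0\ell].
\]
As $\phi_++\phi_-=2\vartheta$, these two intervals have total length $2\Theta+8C_0\ell<2\pi$. So there is an open arc of unit vectors $e$ that is missed by both $\xi_+$ and $-\xi_-$ on $I(t)$, including at the endpoints for $t=T$.

The derivative of $e\cdot X-z$ along the curve vanishes exactly where $e\in\{\xi_+,-\xi_-\}$. Hence Proposition~\ref{prop:grad} applies to $\pm(e\cdot X-z)$, with a suitable sign, for every $e$ in this arc. Three such null coordinates are linearly independent, so $|\Gamma_s|_E$ is bounded on $I(t)$.

Finitely many of these arcs cover the curve. Thus $|\Gamma_s|_E$ is bounded, and Theorem A says that $D_T$ is a point, a contradiction.

We conclude that $D_T$ is a point. The ranges of $z$ are nested by the maximum principle, and $|\Delta z|\le|\Delta X|$. Therefore $\Gamma(t)$ shrinks to a point, \textbf{which we take as the origin}.

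\section{Proof of Theorem \ref{thm:main}, part ii: A flat arc}\label{sec:flat}

We want to show that $k_+$ and $k_-$ become positive. In this section and the next, suppose to the contrary that
\begin{equation}\label{eq:contra}
\min_{S^1}k(\cdot,t)\le0\qquad\text{for all }t<T,
\end{equation}
where $k=k_+$. Lift the parameter $\theta$ to $\R$, so that $\phi$ is real valued and increases by $2\pi$ over each period. After a rotation of the plane there are $\theta_j\in\R$ and $t_j\uparrow T$ with
\[
k(\theta_j,t_j)\le0,\qquad \phi(\theta_j,t_j)\to0.
\]
Below, $O$ and $o$ refer to the limit $t\uparrow T$.\\

\noindent\textbf{Step 4: Points close to a null plane.}

\begin{lemma}\label{lem:points}
For every $b\in\R$ and all $t$ close enough to $T$, there is a point $A_b(t)$ of the lifted curve at which
\[
|\chi-b\sqrt\tau|<\sqrt\tau,\qquad \phi=O(\sqrt\tau),\qquad H=O(\tau).
\]
The constants may depend on $b$.
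\end{lemma}

\begin{proof}
Let $\Psi(r,\sigma)$ be the bounded solution of $\Psi_\sigma=\Psi_{rr}$ whose initial value is smooth, nonnegative and compactly supported in $(b-1,b+1)$, scaled so that $\Psi(0,1)=C_0+3$. Let $B\ge C_0+3$ bound $\Psi$, $|\Psi_r|$ and $|\Psi_{rr}|$.

Fix $t_0$ near $T$, and put $\tau_0=T-t_0$ and $\epsilon=\sup_{t\ge t_0}\max|\Gamma|_E$. We may assume $\tau_0\le1$ and $\epsilon B\le1/4$. Let $\mu=\Lambda\tau_0$, with $\Lambda$ to be chosen. On $\R\times[t_0,T)$ define
\begin{gather*}
S=\frac{\phi^2+\chi^2}\mu+\frac{H^2}{\mu^2},\qquad \widehat\Psi=\Psi\Big(\frac\chi{\sqrt{\tau_0}},\frac{t-t_0}{\tau_0}\Big),\\
F=(k+C_0)+S+(1-z^2)+\frac{t-t_0}{\tau_0}-\widehat\Psi.
\end{gather*}
Wherever $F\le0$ we have
\begin{equation}\label{eq:F}
\widehat\Psi>0,\qquad |k|\le B,\qquad S\le B.
\end{equation}

We estimate $LF$ at such points, with constants depending only on $B$. By \eqref{eq:s}--\eqref{eq:LH},
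\begin{align*}
L(\phi^2+\chi^2)&=2k^2z_s(\phi+\chi\omega)+2k^2\chi^2-2k^2-2(1+k\omega)^2\\
&\ge-C(1+\sqrt\mu\,|z_s|),\\
L(H^2)&=4kH+2k^2H(\omega-z_s\chi)-2k^2\chi^2\ge-C\mu(1+\sqrt\mu\,|z_s|).
\end{align*}
Young's inequality gives $LS\ge-C_1/\mu-z_s^2/2$. Since $|\chi|,|\omega|\le\epsilon$,
\[
L\widehat\Psi=\frac{\Psi_{rr}}{\tau_0}\big(1-(1+k\omega)^2\big)+\frac{\Psi_r}{\sqrt{\tau_0}}\,k^2(\chi+z_s\omega)\le\frac{C_2\epsilon}{\tau_0}+\frac{z_s^2}2.
\]
We have no bound for $z_s$, but both terms containing it are absorbed by
\[
L(-z^2)=2z_s^2(1-2kz)\ge z_s^2.
\]
Together with $Lk\ge0$, these estimates yield
\[
\tau_0\,LF\ge1-C_1/\Lambda-C_2\epsilon.
\]
Take $\Lambda=2C_1$, and $t_0$ so late that $C_2\epsilon<1/2$. Then $LF>0$ wherever $F\le0$.

Now $\limsup_jF(\theta_j,t_j)\le C_0+2-\Psi(0,1)=-1$. Also $F\to\infty$ as $|\theta|\to\infty$, uniformly on compact time intervals. If $F(\cdot,t_0)$ were positive, $F$ would have a first zero, and $LF\le0$ there. So $F\le0$ at some point at time $t_0$. By \eqref{eq:F}, this point has the required properties.
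\end{proof}

\noindent\textbf{Step 5: The arcs between these points.}

\begin{lemma}\label{lem:arc}
For $t$ near $T$, the origin of arclength can be chosen continuously in $t$ so that the following holds. For each fixed $K$, uniformly on $I_K(t)=\{|s|\le K\sqrt\tau\}$,
\begin{equation}\label{eq:flat}
\phi=O(\sqrt\tau),\qquad x=s+o(\sqrt\tau),\qquad u:=y-z=O(\tau).
\end{equation}
These estimates remain true after a rotation of the plane by an angle $O(\sqrt\tau)$.
\end{lemma}

\begin{proof}
Consider the lifted arc between $A_b$ and $A_{b'}$, and let $\ell$ be its length. By \eqref{eq:C0} and \eqref{eq:s},
\[
\int|k|\,ds\le|\Delta\phi|+2C_0\ell,\qquad \ell\le|\Delta\chi|+o(1)\int|k|\,ds.
\]
So $\ell$ and $\int|k|\,ds$ are $O(\sqrt\tau)$. Integrating $\phi_s=k$ and \eqref{eq:s}, we find along the whole arc that
\begin{equation}\label{eq:along}
\phi=O(\sqrt\tau),\qquad \operatorname{osc}(\chi-s)=o(\sqrt\tau),\qquad H=O(\tau).
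\end{equation}

Take a small fixed $\delta>0$. At late times the function $\chi+\delta\phi$ is negative at $A_{-2}$ and positive at $A_2$, and its derivative is $1+k(\omega+\delta)\ge1-2C_0\delta>0$. Its unique zero lies between $A_{-2}$ and $A_2$ and depends continuously on $t$. Normalize $s$ by $s=\chi$ at this zero.

By \eqref{eq:along}, $\chi=s+o(\sqrt\tau)$ on the arc spanned by $A_{\pm2}$ and $A_{\pm(K+2)}$. This arc therefore contains $I_K$. The estimates \eqref{eq:flat} follow from
\[
x=\chi\cos\phi-\omega\sin\phi,\qquad u=H+\chi\sin\phi+\omega(\cos\phi-1).
\]
A rotation adds a constant to $\phi$ and does not change $\chi$, $\omega$ or $H$, which proves the last assertion.
\end{proof}

Since $\phi$ varies by less than $2\pi$ on $I_K(t)$, we may regard it as a proper subarc of $\Gamma(t)$. The metric is $dx^2+du\,d(y+z)$, and $y+z=o(1)$. Hence on $I_K(t)$,
\begin{equation}\label{eq:dist}
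\ip\Gamma\Gamma=s^2+o(\tau),\qquad f=(\Delta s)^2+o(\tau).
\end{equation}

\section{Proof of Theorem \ref{thm:main}, part iii: Positive null curvatures}\label{sec:end}

\noindent\textbf{Step 6: The flat arc is isolated.}

\begin{lemma}\label{lem:isolated}
For all $t$ near $T$, we have $f(P,Q)>16\tau$ whenever $P\in I_{10}(t)$ and $Q\in\Gamma(t)\setminus I_{30}(t)$.
\end{lemma}

\begin{proof}
Suppose $f(P,Q)\le16\tau$ for such pairs along a sequence of times tending to $T$. We first bound $\ip QQ$. Rotate the plane so that $\phi(P)=0$. Then \eqref{eq:flat} still holds and $u=\ip{N(P)}{\cdot}$. Lemma~\ref{lem:cone} gives $u_Q\ge-C\tau$.

The only critical points of $x$ on $\Gamma(t)$ are its maximum and its minimum. By \eqref{eq:flat} neither lies in $I_{29}$. So $I_{29}$ is part of the lower graph $y=y(x)$. This function is convex, and $y(0)\le0$ because $0\in D(t)$.

For $R\in I_{29}$ we have $\ip RQ=x_Rx_Q+y_Ru_Q+u_Rz_Q$, with $y_R$ and $z_Q$ tending to zero. Therefore
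\[
f(R,Q)=x_R^2+g(x_R)+o(\tau),\qquad g(x)=\ip QQ-2x_Qx-2\max(u_Q,0)\,y(x).
\]
Taking $R=P$ gives $g(x_P)\le16\tau-x_P^2+o(\tau)$. Taking $x_R=2x_P$ and using $f\ge0$ gives $g(2x_P)\ge-4x_P^2-o(\tau)$. As $g$ is concave,
\[
\ip QQ\le g(0)\le2g(x_P)-g(2x_P)\le32\tau+2x_P^2+o(\tau)\le250\tau.
\]

Thus $h=400\tau-\ip\Gamma\Gamma$ is at least $150\tau$ at both $P$ and $Q$. By \eqref{eq:dist}, $h<0$ at the endpoints of $I_{30}(t)$ for all late $t$. Lemma~\ref{lem:ilmanen} now gives $f(P,Q)\ge c'\sqrt\tau$ with $c'>0$. For small $\tau$ this contradicts $f(P,Q)\le16\tau$.
\end{proof}

\noindent\textbf{Step 7: A degree obstruction.}

Fix a late time $t_0$ and let $\tau_0=T-t_0$. Define a Lipschitz map from $\Gamma(t_0)$ to the unit circle of $\R^2=\mathbb C$ by
\[
\Phi=\exp\frac{i\pi s}{10\sqrt{\tau_0}}\quad\text{on }I_{10}(t_0),\qquad \Phi=-1\quad\text{elsewhere}.
\]
It has degree one. For every pair of points,
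\begin{equation}\label{eq:Phi}
|\Delta\Phi|^2\le\frac14\Big(\frac f{\tau_0}+1\Big).
\end{equation}
If both points lie in $I_{30}$, this follows from \eqref{eq:dist}. If one lies in $I_{10}$ and the other outside $I_{30}$, it follows from Lemma~\ref{lem:isolated}. In all other cases $\Delta\Phi=0$.

Extend $\Phi$ to $[t_0,T)$ by solving $\Box\Phi=0$ with values in $\R^2$. The two-point function
\[
U=2-2\,\Phi_1\cdot\Phi_2-\frac14\Big(\frac{f+4(t-t_0)}{\tau_0}+1\Big)
\]
satisfies $\Box_0U=0$. It is nonpositive at $t_0$ by \eqref{eq:Phi}, and so at all later times.

On the diagonal this gives $|\Phi|^2\ge3/8$. Hence $\Phi(\cdot,t)$ has winding number one about $0$ for every $t<T$. For $t$ near $T$, however, $f\le\tau_0$ for all pairs, and $U\le0$ gives $\Phi_1\cdot\Phi_2\ge1/4$. The loop $\Phi(\cdot,t)$ then lies in an open half-plane not containing $0$, and its winding number is zero. This contradiction disproves \eqref{eq:contra}.\\

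\noindent\textbf{Step 8: Conclusion.}

By Step 7 and Theorem~\ref{thm:convexity}, $k_+>0$ for all $t$ near $T$. By reflection the same holds for $k_-$. Then $q>0$, so $\Gamma(t)$ is strong spacelike of index $1$. Such a curve shrinks to a round point in a spacelike plane \cite[Theorem 9.2]{HM26}, \cite{AZ26}. We have proved that a flow which is achronal at one time belongs to case (b) of Theorem A.

Consequently, in case (a) every $\Gamma(t)$ has a timelike chord, which is alternative (1). In case (b), the $C^2$ convergence to a spacelike circle makes $\Gamma(t)$ acausal and strong spacelike for $t$ near $T$, which is alternative (2).\qed

\section{Singularity examples}\label{sec:ex}

\subsection{Boundaries of spacelike graphs}

\begin{corollary}\label{cor:graph}
Let $\Omega\subset\R^2$ be a bounded smooth convex domain, and let $z\in C^\infty(\overline\Omega)$ satisfy $|\nabla z|<1$ on $\overline\Omega$. Then the boundary of the graph of $z$ shrinks to a round point under the CSF.
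\end{corollary}

\begin{proof}
The boundary is spacelike. It is acausal because $\Omega$ is convex. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
For an integer $n\ge2$ and $0<c<1$, the curve
\[
\Gamma_0(\theta)=\Big(\cos\theta,\ \sin\theta,\ \frac cn\sin n\theta\Big)
\]
bounds the graph of $\frac cn\operatorname{Im}(x+iy)^n$ over the unit disc. It is strong spacelike exactly when $z_\theta^2+z_{\theta\theta}^2<1$ everywhere, that is, when $c<1/n$. Corollary~\ref{cor:graph} gives a round point in the full spacelike range $c<1$.
\end{example}

\subsection{Proof of Theorem \ref{thm:sharp}}

We use the obstruction of Hu and Ma \cite[Theorem 9.5]{HM26}: if a closed spacelike curve has a one-to-one strictly convex projection enclosing an area at most $|\oint X\,dz|$, then its flow is null-degenerate.

We may assume $\epsilon\le1/9$. Let
\[
\Gamma_0(\theta)=\Big(\cos\theta,\ \sin\theta,\ \sin\theta-\frac\epsilon3\sin3\theta\Big).
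\]
Then $z_\theta=(1+3\epsilon)\cos\theta-4\epsilon\cos^3\theta$ is an odd increasing function of $\cos\theta$. So $|z_\theta|\le1-\epsilon$, and $\Gamma_0$ is spacelike. Since $|e^{3i\theta}-e^{3i\theta'}|\le3|e^{i\theta}-e^{i\theta'}|$, we have $|\Delta z|\le(1+\epsilon)|\Delta X|$. Finally,
\[
\oint X\,dz=\int_0^{2\pi}(\cos\theta,\sin\theta)(\cos\theta-\epsilon\cos3\theta)\,d\theta=(\pi,0),
\]
and the enclosed area is $\pi$. The flow is therefore null-degenerate.\qed

\appendix

\section{Evolution equations}\label{app}

Along the CSF, $\partial_t\,ds=-q\,ds$ and $\partial_t\partial_s=\partial_s\partial_t+q\,\partial_s$.

\smallskip
\noindent\emph{1. The null frame.}
The definition of $\phi=\phi_+$ gives $X_s=\eta+z_s\xi$. With $k=\phi_s$ we have $\eta_s=k\xi$ and $\xi_s=-k\eta$, so
\[
X_{ss}=(k+z_{ss})\xi-kz_s\eta.
\]
Hence $\ip N{\Gamma_s}=0$ and $\ip N{\Gamma_{ss}}=k$, and
\[
\mathcal K=z_{ss}+(1+z_s^2)k,\qquad q=k(\mathcal K+z_{ss})=(1+z_s^2)k_+k_-.
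\]
Differentiating $\ip N{\Gamma_s}=0$ in time, with $N_t=-\phi_t(\eta,0)$, we get
\[
\phi_t=\ip N{\Gamma_{sss}}=k_s+k\,\eta\cdot X_{ss}=k_s-z_sk^2.
\]
Therefore
\[
k_t=(\phi_t)_s+qk=k_{ss}-2kz_sk_s+\mathcal Kk^2.
\]
These two formulas and $\Box z=0$ give \eqref{eq:Lk}. Next,
\begin{gather*}
\chi_s=1+k\omega,\qquad \omega_s=z_s-k\chi,\qquad H_s=-k\chi,\\
\chi_t=-kz_s+\phi_t\omega,\qquad \chi_{ss}=k_s\omega+kz_s-k^2\chi,\\
H_t=k-\phi_t\chi,\qquad H_{ss}=-k_s\chi-k-k^2\omega.
\end{gather*}
Substitution of $\phi_t$ gives \eqref{eq:LH}.

\smallskip
\noindent\emph{2. Null coordinates.}
Suppose $v_s>0$. Then $x_s=wv_s$ and $u_s=1/v_s-w^2v_s$, so
\[
q=x_{ss}^2+u_{ss}v_{ss}=v_s^2w_s^2-\frac{v_{ss}^2}{v_s^2}.
\]
Since $\Box v_s=qv_s$, we obtain $\Box(v_s^2)=2v_s^4w_s^2-4v_{ss}^2$. Also
\[
\partial_t\Big(\frac{ds}{v_s}\Big)-\Big(\frac1{v_s}\Big)_{ss}ds=-2\Big(\frac q{v_s}+\frac{v_{ss}^2}{v_s^3}\Big)ds=-2v_sw_s^2\,ds.
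\]
Integrating between the two points and using $\partial_1\partial_2G=0$ proves \eqref{eq:G}.

\end{document}
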